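\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\gl{\lambda}
\newcommand\gL{\Lambda}
\newcommand\gs{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\Dloc{\Delta_{\mathrm{loc}}}

\begin{document}
\title[Normal approximation for the susceptibility]
{Sharp normal approximation for the susceptibility of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants and for all $n$ and $p$, the
Kolmogorov distance between the standardized susceptibility of $G(n,p)$
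and the normal law. In the subcritical case we also find the leading
constant. In the barely supercritical case a cancellation makes the
distance of smaller order. We show further that, above the critical point, a local
limit theorem holds precisely when $n^{-1/3}\ll np-1\ll n^{-1/7}$, and we
prove a conjecture of Janson and Luczak on sums of higher powers of the
component sizes.
\end{abstract}
\maketitle

\section{Introduction}\label{Sintro}

For a graph $G$ with $n$ vertices and components
$\mathcal C_1,\mathcal C_2,\dots$, let
\[
S_k(G):=\sum_i|\mathcal C_i|^k,\qquad \chi(G):=S_2(G)/n.
\]
The \emph{susceptibility} $\chi(G)$ is thus the average number of vertices
that can be reached from a vertex of $G$. We ask how close its distribution
is to normal when $G$ is the Erd\H os--R\'enyi graph $G(n,p)$.

Janson and Luczak \cite[Theorems 1.3 and 5.9]{JL} proved that if
$1-np\gg n^{-1/3}$ (the \emph{subcritical case}) and $n^2p\to\infty$, then
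$\chi$ is asymptotically normal with mean $1/(1-np)$ and variance
$2p/(1-np)^5$. Their theorem gives no rate. They also observed that
$n^{-1/3}\chi$ has non-degenerate limits when $np=1+O(n^{-1/3})$ (the
\emph{critical case}), and that the giant component dominates $\chi$ when
$np-1\gg n^{-1/3}$ (the \emph{supercritical case}). We find the exact order
of the error in the normal approximation in all three cases.

We write $a\asymp b$ if $a/b$ lies between two positive constants. Let
$\Phi$ and $\phi$ be the standard normal distribution function and density,
and put
\[
\Delta:=\sup_x\bigl|\P\bigl(\chi\le\E\chi+x\sqrt{\Var\chi}\bigr)-\Phi(x)\bigr|.
\]
Define $\delta:=\infty$ if $np=1$, and otherwise
\[
\delta:=\begin{cases}
\bigl(n^2p(1-np)^3\bigr)^{-1/2},& np<1,\\[2pt]
\bigl(n(np-1)^3\bigr)^{-1}+\bigl(n(np-1)\bigr)^{-1/2},&1<np\le2,\\[2pt]
\bigl(ne^{-np}\bigr)^{-1/2},&np>2.
\end{cases}
\]

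\begin{theorem}\label{T1}
For all $n\ge2$ and $0<p<1$, with absolute implicit constants,
\[
\Delta\asymp\min(1,\delta).
\]
\end{theorem}

\begin{corollary}\label{C1}
Let $n\to\infty$ and $p=p(n)$. Then $\chi(G(n,p))$ is asymptotically normal,
for some centring and scaling, if and only if $n^2p$, $n|np-1|^3$ and
$ne^{-np}$ all tend to infinity.
\end{corollary}

The two sides of the critical point behave differently. If
$n^{-1/3}\ll\eps\le n^{-1/5}$, then $\Delta\asymp(n\eps^3)^{-1/2}$ at
$np=1-\eps$, but $\Delta\asymp(n\eps^3)^{-1}$ at $np=1+\eps$. The reason is
that squaring the size of the giant component cancels the leading term of
its skewness.

Below the critical point we can be more precise.

\begin{theorem}\label{T2}
For all $n\ge2$ and $0<p<1/n$,
\[
\Delta=\frac{1+10np+6(np)^2+3(1-np)^4}{6\sqrt\pi}\,\delta+O(\delta^2).
\]
\end{theorem}

We turn to point probabilities. Since $S_2\equiv n\pmod 2$, we take an
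independent uniform variable $U$ on $[-1,1]$ and let $\Dloc$ be the total
variation distance between the law of $S_2+U$ and $N(\E S_2,\Var S_2)$. Thus
$\Dloc\to0$ is the local limit theorem for $S_2$, in its $\ell^1$ form. It has
a threshold of its own.

\begin{theorem}\label{T3}
For all $n\ge2$ and $0<p<1/n$ we have $\Dloc\asymp\min(1,\delta)$. For an
arbitrary $p=p(n)$, we have $\Dloc\to0$ if and only if
\[
n^2p\to\infty,\qquad n|np-1|^3\to\infty,\qquad n(np-1)_+^7\to0.
\]
\end{theorem}

Our last result concerns $S_k$ for general $k$. Let $\gl:=-n\log(1-p)$, and
let $B_\gl$ be the total progeny of a Galton--Watson process with Poisson
offspring of mean $\gl$. For $\gl<1$ put
\[
m_k:=\E B_\gl^{k-1},\qquad v_{k,l}:=m_{k+l}-m_{k+1}m_{l+1}/m_2.
\]
These are polynomials in $1/(1-\gl)$. It is shown in \cite{JL} that the
$S_k$ are jointly asymptotically normal, with a limit law whose covariances
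are given by certain polynomials in $1/(1-\gl)$, and separately that
$\operatorname{Cov}(S_k,S_l)\sim nv_{k,l}$. Conjecture 5.11 there says that the
two families of polynomials coincide.

\begin{theorem}\label{T4}
Fix $d\ge2$, and suppose that $\gL:=n\gl^{d-1}(1-\gl)^3\to\infty$. Let
$\hat S_k:=(S_k-nm_k)/\sqrt{nv_{k,k}}$, and let $(\xi_2,\dots,\xi_d)$ be
centred normal with covariances $v_{k,l}/\sqrt{v_{k,k}v_{l,l}}$. Then, for
every fixed polynomial $f$,
\[
\E f(\hat S_2,\dots,\hat S_d)=\E f(\xi_2,\dots,\xi_d)+O(\gL^{-1/2}).
\]
In particular, \cite[Conjecture 5.11]{JL} is true.
\end{theorem}

The closest earlier quantitative result that we know is by Chen and
R\"ollin \cite{CR}. They use Stein's method to bound the error for a class of
component statistics when $np<1$, and apply this to the susceptibility with
$np$ fixed. We know of no earlier bound of the right order near the critical
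point, on either side. R\'ath \cite{Rath} found the second term in the
subcritical expansion of $\E\chi$. For related central limit theorems, see
Pittel \cite{Pittel} (tree components, $np$ fixed) and \cite{BR,Janson} (given
degrees).

The proofs start from the probability that a random graph is connected
(Section~\ref{Sconn}). We need Stepanov's asymptotic formula \cite{Stepanov}
with a uniform error term, and we derive this from an exact identity. The
underlying representation by a conditioned walk is known; see van der Hofstad
and Spencer \cite{HS} and Chinyaev and Shklyaev \cite{CS}. The identity is in
the spirit of Durbin's equation for Brownian first passage times
\cite{Durbin}.

In the subcritical case (Section~\ref{Ssub}) we regard the component counts
as independent Poisson variables conditioned on the number of vertices. This
is a classical device, used with a similar truncation by Sun \cite{Sun} to
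prove moderate deviations for fixed $np$. Our task is to obtain an Edgeworth
expansion that is uniform up to the critical window. The supercritical case is
treated in Sections \ref{Sgiant}--\ref{Ssuper}, the remaining $p$ in
Section~\ref{Scrit}, and Theorem~\ref{T3} in Section~\ref{Slocal}.

\begin{remark}
Central and local limit theorems for the size of the giant component are
known; see \cite{Stepanov,Pittel,PW,BoRi}. Together with
\cite[Theorem A.1]{JL} they give asymptotic normality of $\chi$ in the
supercritical case, at least for bounded $np$. What is new there is the rate,
the matching lower bound and the threshold $n^{-1/7}$. We do not determine the
leading constant of $\Delta$ for $np>1$.
\end{remark}

\section{Preliminaries}\label{Sprel}

Throughout, $q:=1-p=e^{-t}$, so that $\gl=nt$. The number of components of
size $k$ is $N_k$, and the size of the largest is $L$. The letters $c$ and $C$
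denote positive constants. They may depend on fixed integer parameters, but
never on $n$ or $p$. We write
\[
I(x):=x-1-\log x,\qquad s_j:=j^je^{-j}/j!\asymp(j+1)^{-1/2}.
\]

If $\delta$ is small, then $n$ is large, $np\le\log n$ and
$|np-1|\ge n^{-1/3}$. Since then $\gl-np=O(np^2)$, the numbers $\gl-1$ and
$np-1$ have the same sign, and replacing $np$ by $\gl$ changes $\delta$ by a
bounded factor. For $np<1$ this factor is $1+O(\delta^2)$.

\smallskip
We use the following results from \cite[Lemma 3.2, Theorems 3.3 and 4.1]{JL}.
If $\eps:=1-\gl>0$ and $k\ge2$, then
\begin{equation}\label{jl}
\E S_k=O(n\eps^{3-2k}),\quad \E S_2=n/\eps+O(\eps^{-4}),\quad
\Var S_2=O(n\eps^{-5}).
\end{equation}
Also, with $x=1/\eps$, by \cite[Theorem 7.1 and Table 1]{JL},
\begin{equation}\label{mk}
\begin{gathered}
m_2=x,\quad m_3=x^3,\quad m_4=3x^5-2x^4,\quad m_5=15x^7-20x^6+6x^5,\\
m_6=105x^9-210x^8+130x^7-24x^6.
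\end{gathered}
\end{equation}

Given that a specified set of $k$ vertices is a component, the rest of the
graph is a copy of $G(n-k,p)$. Moreover, $\E S_j$ increases with $n$. Expanding
$S_j^r$ and conditioning on one component at a time, as in
\cite[Lemma 3.1]{JL}, we therefore get for every $p$
\begin{equation}\label{part}
\E S_j^r\le\sum_{\mathcal P}\prod_{A\in\mathcal P}\E S_{j|A|},
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,r\}$.

\smallskip
We explore the graph in the usual way. At step $i=1,2,\dots$ we process a
vertex that is seen but unprocessed; if there is none, we first declare the
smallest unseen vertex seen. The unseen neighbours of the processed vertex
then become seen. Give the vertices independent exponential clocks of rate
$t$. By lack of memory, we may take these neighbours to be the unseen vertices
whose clocks ring in $(i-1,i]$. A component is completed at step $i$ exactly
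when $i$ vertices have been seen. In particular, if $R(s)$ counts the clocks of
the vertices other than $1$ that ring by time $s$, then the component of
vertex $1$ has size
\[
\tau:=\min\{j\ge1:R(j)=j-1\}.
\]

If $R$ is replaced by a Poisson process of rate $\mu$, this hitting time has
the law of $B_\mu$. Hence $\tau$ is stochastically at most $B_\mu$ whenever $R$
has jump rate at most $\mu$ before time $\tau$. Recall that
\begin{equation}\label{borel}
\P(B_\mu=j)=\frac{s_j}{\mu j}e^{-jI(\mu)},\qquad j\ge1.
\end{equation}
For $\mu\ge1$ this is $O(j^{-3/2})$, and so
\begin{equation}\label{bmin}
\E\min(B_\mu,k)\le k\P(B_\mu=\infty)+C\sqrt k,\qquad k\ge1.
\end{equation}

\section{The probability of connectedness}\label{Sconn}

Define $h_k$ by
\[
\P\bigl(G(k,p)\text{ is connected}\bigr)=(1-q^k)^{k-1}h_k.
\]

\begin{theorem}\label{Tconn}
For all $k\ge1$ and $0<p<1$, with $a:=kt$,
\begin{gather}
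1\le kh_k\le1+C\bigl(tk^{3/2}+t^2k^3\bigr),\label{hsmall}\\
-\frac{C(1+a)^2}k\le h_k-\bigl(1-(1+a)e^{-a}\bigr)\le\frac Ck.\label{hlarge}
\end{gather}
\end{theorem}

Let $\psi(u):=1-u/(e^u-1)$, with $\psi(0)=0$. On $[0,\infty)$ we have
$0\le\psi'\le1/2$ and $\psi(u)\asymp\min(u,1)$. Note that
$1-(1+a)e^{-a}=\psi(a)(1-e^{-a})$.

Explore $G(k,p)$, and let $\P^*$ and $\E^*$ denote conditioning on
$R(k)=k-1$. Under $\P^*$ the $k-1$ clocks are independent, with distribution
function $F_s:=(1-q^s)/(1-q^k)$ on $[0,k]$. Since $\tau=k$ implies
$R(k-1)=k-1$, we have $h_k=\P^*(\tau=k)$. More generally, conditioning on
$R(j)=j-1$ gives
\[
\P^*(\tau=j)=h_jb_j,\qquad
b_j:=\P\bigl(\operatorname{Bin}(k-1,F_j)=j-1\bigr).
\]

\begin{lemma}\label{Lid}
$h_k=\psi(a)-\E^*\psi(a-t\tau)+(1-\psi(a))/k$.
\end{lemma}

\begin{proof}
Under $\P^*$, the process $t(k-1-R(j))/(e^{a-tj}-1)$, $0\le j\le k-1$, is a
martingale, because its denominator is proportional to $1-F_j$. It starts at
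$(1-1/k)(1-\psi(a))$. At time $\min(\tau,k-1)$ it equals $1-\psi(a-t\tau)$ if
$\tau<k$, and $0$ if $\tau=k$. Thus
\[
(1-1/k)(1-\psi(a))=1-\E^*\psi(a-t\tau)-h_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tconn}]
For uniform clocks on $[0,k]$, the event $\tau=k$ has probability $1/k$ by the
ballot theorem. Since $F_s\ge s/k$, it follows that $h_k\ge1/k$.

The function $g(u):=u/(1-e^{-u})$ is increasing, with $1\le g(u)\le1+u$. Put
$\mu:=g(a)$. For $s<\tau$ we have $1+R(s)>s$, so the jump rate of $R$ under
$\P^*$ is
\[
\frac{t(k-1-R(s))}{1-e^{-t(k-s)}}\le g(a-ts)\le\mu.
\]
We may thus assume that $\tau\le B_\mu$. The number
$\mu':=\mu e^{-a}=1-\psi(a)$ satisfies $\mu'e^{-\mu'}=\mu e^{-\mu}$. Hence
\eqref{borel} gives $\P(B_\mu=j)=e^{-a}\P(B_{\mu'}=j)$, and so
\[
\P(B_\mu<\infty)=e^{-a},\qquad \E(B_\mu;B_\mu<\infty)=e^{-a}/\psi(a).
\]
Now $\psi(a)-\psi(a-t\tau)$ is at most $t\tau/2$, and also at most $\psi(a)$.
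The first bound, Lemma~\ref{Lid} and \eqref{bmin} yield \eqref{hsmall}. Using
the second bound when $B_\mu=\infty$, we get
\[
h_k\le\psi(a)(1-e^{-a})+\frac{ae^{-a}}{2k\psi(a)}+\frac1k,
\]
which is the upper bound in \eqref{hlarge}.

For the lower bound let $\alpha:=\min(a,1)$. We may assume that
$k\alpha^2\ge1$, since otherwise $1-(1+a)e^{-a}\le1/k$. By Lemma~\ref{Lid}, it
suffices to prove
\begin{equation}\label{goal}
\sum_{j<k}h_jb_j\psi(a-tj)\le\psi(a)e^{-a}+C(1+a)^2/k.
\end{equation}
With $u_j:=kF_j/j=\mu/g(tj)$ and $v_j:=k(1-F_j)/(k-j)$,
\begin{equation}\label{bj}
b_j=\frac{s_js_{k-j}}{s_ku_j}\exp\bigl(-jI(u_j)-(k-j)I(v_j)\bigr).
\end{equation}
By concavity of $F$, we have $u_j\ge1$ for all $j$,
$u_j\ge2F_{k/2}\ge1+c\alpha$ for $j\le k/2$, and
$v_j\le2(1-F_{k/2})\le1-c\alpha$ for $j\ge k/2$. Consequently,
\begin{equation}\label{bj2}
b_j\le Ci^{-1/2}e^{-c\alpha^2i},\qquad i:=\min(j,k-j).
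\end{equation}

For $j>k/2$ we have $\psi(a-tj)\le ti$, and $h_j\le C\alpha^2$ by the upper
bound already proved. These terms therefore contribute at most
$Ct/\alpha\le C(1+a)/k$ to \eqref{goal}.

Let $j\le k/2$. Since $s_m/s_{m+1}\le e^{1/(2m)}$, we have
$s_{k-j}/s_k\le e^{j/k}$. Further, $\log(\mu/u_j)\le tj$ and
$I(\mu)-I(u_j)\le(\mu-1)\log(\mu/u_j)\le atj$. Comparing \eqref{bj} with
\eqref{borel}, we find
\[
j\P(B_\mu=j)\ge b_j\exp(-j/k-tj-atj^2).
\]
Together with \eqref{hsmall} this gives
\[
h_jb_j-\P(B_\mu=j)\le\frac{Cb_j}j\bigl(tj^{3/2}+t^2j^3+j/k+atj^2\bigr).
\]
Sum over $j\le k/2$ using \eqref{bj2}, and use
$\psi(a-tj)\le\psi(a)\le\alpha$. The contribution of these terms to
\eqref{goal} is at most
\[
\psi(a)e^{-a}+C\alpha\Bigl(\frac t{\alpha^2}+\frac{t^2}{\alpha^5}
+\frac1{k\alpha}+\frac{at}{\alpha^3}\Bigr).
\]
Since $t=a/k$, $a/\alpha\le1+a$ and $k\alpha^2\ge1$, this proves \eqref{goal}.
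\end{proof}

\section{The subcritical case}\label{Ssub}

In this section $d\ge2$ is fixed, $\eps:=1-\gl>0$, and
$\gL:=n\gl^{d-1}\eps^3$ exceeds a suitably large constant. Define
\[
\nu_k^0:=\frac nk\P(B_\gl=k),\qquad
\nu_k:=\nu_k^0\,kh_k\Bigl(\frac{\sinh(tk/2)}{tk/2}\Bigr)^{k-1}
\boldsymbol1[k\le\eps n],
\]
and let $Z_k$ be independent Poisson variables with means $\nu_k$. For
$k\le\eps n$ we have $\nu_k=(ne^{-\gl})^kw_k$, where
$w_k:=(1-q^k)^{k-1}h_kq^{-\binom k2}/k!$. Moreover, if $\sum_kkn_k=n$, then
\[
\P(N_k=n_k\text{ for all }k)=n!\,q^{\binom n2}\prod_k\frac{w_k^{n_k}}{n_k!}.
\]
Hence $(N_k)$ given $L\le\eps n$ has the same law as $(Z_k)$ given
$\sum_kkZ_k=n$.

We work with binomial coefficients instead of powers, in order to have a full
lattice. Let
\[
\gs_j^2:=n\gl^{j-1}\eps^{3-4j},\qquad
\eta(k):=\Bigl(\gs_j^{-1}\tbinom kj\Bigr)_{j=1}^d,\qquad
Y:=\sum_k(Z_k-\nu_k^0)\eta(k).
\]
Note that $\gs_j\ge\gL^{1/2}\eps^{-2j}$. Since $\sum_kk\nu_k^0=n$, the
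condition $\sum_kkZ_k=n$ says that $Y_1=0$.

\begin{lemma}\label{Lmom}
For fixed integers $r$,
\begin{align*}
\sum_k(\nu_k+\nu_k^0)|\eta(k)|^r&=O(\gL^{1-r/2}),\qquad r\ge2,\\
\sum_k|\nu_k-\nu_k^0|\,|\eta(k)|^r&=O(\gL^{-r/2}),\qquad r\ge1.
\end{align*}
\end{lemma}

\begin{proof}
Let $1\le j\le d$. By \eqref{borel} and $I(\gl)\ge\eps^2/2$, for $k\ge j$ we
have $\nu_k^0\le Cn\gl^{j-1}k^{-5/2}e^{-\eps^2k/2}$. Thus
\begin{equation}\label{mom0}
\sum_{k\ge j}k^l\nu_k^0\le Cn\gl^{j-1}\eps^{3-2l},\qquad l\ge2.
\end{equation}
For $k\le\eps n$, \eqref{hsmall} and $\sinh x\le xe^{x^2/6}$ give
\[
0\le\nu_k/\nu_k^0-1\le Ctk^{3/2}e^{t^2k^3/8}\le Ctk^{3/2}e^{\eps^2k/8}.
\]
For $k>\eps n$ we use $1\le k/(\eps n)$ and \eqref{mom0}. Altogether,
\[
\sum_{k\ge j}k^l|\nu_k-\nu_k^0|\le C\gl^{j-1}\eps^{-2l},\qquad l\ge1.
\]
Now take $l=jr$ in the two estimates and divide by $\gs_j^r$.
\end{proof}

Let $\varphi(\theta):=\E e^{i\theta\cdot Y}$ and
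$\Theta:=\prod_j[-\pi\gs_j,\pi\gs_j]$.

\begin{lemma}\label{Lchf}
For $\theta\in\Theta$,
$|\varphi(\theta)|\le\exp\bigl(-c\min(|\theta|^2,|\theta|^{1/d})\bigr)$.
\end{lemma}

\begin{proof}
Put $u_j:=\theta_j/\gs_j\in[-\pi,\pi]$ and $f(k):=\sum_ju_j\binom kj$. Let
$\|\cdot\|$ be the distance to $2\pi\mathbb Z$. Then
\[
D:=-\log|\varphi(\theta)|=\sum_k\nu_k(1-\cos f(k))\ge c\sum_k\nu_k\|f(k)\|^2.
\]
Since $u_j=\sum_{k=1}^j(-1)^{j-k}\binom jkf(k)$, we have
$|u_j|\le C\max_{k\le j}\|f(k)\|$. Also $\nu_k\ge cn\gl^{j-1}$ for
$k\le j\le d$. Hence
\begin{equation}\label{D1}
D\ge c\max_jn\gl^{j-1}u_j^2.
\end{equation}
This is at least $c|\theta|^2$ if $\gl\le1/2$.

Suppose that $\gl>1/2$. Let $M:=\lceil d\eps^{-2}\rceil\le\eps n$ and
$K(m):=\max_j|u_j|m^j$, so that $|\theta|\asymp\gL^{1/2}K(M)$. For $m\ge d$,
\[
\sum_{k=1}^mf(k)^2\ge cmK(m)^2.
\]
Indeed, the matrix with entries $m^{-1-i-j}\sum_{k\le m}\binom ki\binom kj$ is
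positive definite for each $m\ge d$, and it converges to the Gram matrix of the
functions $y^j/j!$ on $[0,1]$. If $K(m)\le1$, then $|f(k)|<\pi$ for $k\le m$.
Since $\nu_k\ge cnk^{-5/2}$ for $k\le M$, we obtain
\begin{equation}\label{D2}
D\ge cnm^{-3/2}K(m)^2\qquad\text{if $d\le m\le M$ and $K(m)\le1$.}
\end{equation}

If $K(M)\le1$, this gives $D\ge c|\theta|^2$. Otherwise there is an
$m\in[d,M]$ with $K(m)\le C$ and $D\ge cnm^{-3/2}$. Namely, if $K(d)>1$, take
$m=d$ and use \eqref{D1}; if not, take the largest $m$ with $K(m)\le1$, note
that $K(m)\ge2^{-d}$, and use \eqref{D2}. For this $m$ we have
$|\theta|\le C\gL^{1/2}(M/m)^d$, and thus
$D\ge c\gL(M/m)^{3/2}\ge c|\theta|^{1/d}$.
\end{proof}

Define
\[
\Sigma:=\sum_k\nu_k^0\eta(k)\eta(k)^{\mathsf T},\qquad
\kappa(\theta):=\sum_k\nu_k^0(\theta\cdot\eta(k))^3.
\]
By Lemma~\ref{Lmom}, $\Sigma$ is bounded and differs by $O(1/\gL)$ from the
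covariance matrix of $Y$. Letting $\theta\to0$ in Lemma~\ref{Lchf}, we see that
the eigenvalues of $\Sigma$ lie in $[c,C]$. The same then holds for the
covariance matrix $\Gamma$ of the last $d-1$ coordinates of $N(0,\Sigma)$ given
the first. We denote the corresponding centred normal densities by
$\phi_\Sigma$ and $\phi_\Gamma$. Finally, let
\[
X:=\Bigl(\gs_j^{-1}\sum_k(N_k-\nu_k^0)\tbinom kj\Bigr)_{j=2}^d.
\]
This vector takes its values in a translate $\mathcal L$ of
$\prod_{j=2}^d\gs_j^{-1}\mathbb Z$.

\begin{theorem}\label{Tedge}
There is a linear form $\ell$ with coefficients $O(\gL^{-1/2})$ such that, with
$Q(x):=\ell(x)+\frac16\kappa(\Sigma^{-1}(0,x))$ and any fixed $r\ge0$,
\[
\sum_{x\in\mathcal L}(1+|x|)^r
\Bigl|\P(X=x)-\frac{\phi_\Gamma(x)(1+Q(x))}{\gs_2\dotsm\gs_d}\Bigr|=O(1/\gL).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{Lmom}, $\E Y$ and the coefficients of $\kappa$ are
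$O(\gL^{-1/2})$, and
\begin{align*}
\log\varphi(\theta)
&=i\theta\cdot\E Y+\sum_k\nu_k\bigl(e^{i\theta\cdot\eta(k)}-1-i\theta\cdot\eta(k)\bigr)\\
&=i\theta\cdot\E Y-\tfrac12\theta^{\mathsf T}\Sigma\theta-\tfrac i6\kappa(\theta)
+O\bigl((1+|\theta|)^4/\gL\bigr).
\end{align*}
Each fixed derivative of the remainder satisfies the same bound. Put
\[
\varphi_0(\theta):=e^{-\theta^{\mathsf T}\Sigma\theta/2}
\bigl(1+i\theta\cdot\E Y-\tfrac i6\kappa(\theta)\bigr).
\]
For $|\theta|\le\gL^{1/10}$, it follows that $\varphi-\varphi_0$ and each of its
derivatives is $O(\gL^{-1}e^{-c|\theta|^2})$. For all $\theta$, the derivatives
of $\log\varphi$ of positive order are $O(1+|\theta|)$. So by Lemma~\ref{Lchf},
$\varphi$ and each of its derivatives has $L^1$ norm $O(1/\gL)$ on the rest of
$\Theta$. The same is true of $\varphi_0$ on the rest of $\mathbb R^d$.

Apply Fourier inversion to $\P(Y=y)$ multiplied by monomials in $y$. For every
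fixed $r'$, and $y$ in the translated lattice that carries $Y$, we get
\[
\gs_1\dotsm\gs_d\P(Y=y)
=\phi_\Sigma(y)\bigl(1+\ell_0(y)+\tfrac16\kappa(\Sigma^{-1}y)\bigr)
+O\bigl(\gL^{-1}(1+|y|)^{-r'}\bigr),
\]
where $\ell_0$ is linear with coefficients $O(\gL^{-1/2})$. Take $y=(0,x)$ and
$\ell(x):=\ell_0(0,x)$. Since $\Sigma_{11}=1$, we have
$\phi_\Sigma(0,x)=(2\pi)^{-1/2}\phi_\Gamma(x)$. By Poisson summation, the
Riemann sum over $\mathcal L$ of $\phi_\Gamma$ times a fixed monomial differs
from the integral by $O(1/\gL)$. As $Q$ is odd, summing over $x$ gives
$\gs_1\P(Y_1=0)=(2\pi)^{-1/2}+O(1/\gL)$. Dividing, we obtain the assertion with
$\P(X=x\mid L\le\eps n)$ in place of $\P(X=x)$.

It remains to remove the conditioning. By \eqref{jl}, for every fixed $l\ge2$,
\[
\P(L>\eps n)\le(\eps n)^{-l}\E S_l=O\bigl((n\eps^3)^{1-l}\bigr).
\]
Further, $|X_j|\le\eps^{2j}(S_j+nm_j)$, so \eqref{jl}, \eqref{part} and
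\eqref{mom0} give $\E|X|^{2r}=O((n\eps^3)^{2r})$. By the Cauchy--Schwarz
inequality, $\E\bigl((1+|X|)^r;L>\eps n\bigr)=O(1/\gL)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Expanding powers in binomial coefficients, we write $S_k-nm_k$ as a linear form
in $X$ for $2\le k\le d$. Since $\sum_ii^r\nu_i^0=nm_r$, the formula for
conditional normal covariances shows that these forms have covariances
$nv_{k,l}$ under $N(0,\Gamma)$. Thus $\hat S_k$ is a linear form in $X$ with
variance $1$ under $N(0,\Gamma)$, and hence with bounded coefficients. The
estimate now follows from Theorem~\ref{Tedge}.

For fixed $\gl\in(0,1)$, the method of moments shows that the limit law of
$(n^{-1/2}(S_k-nm_k))_k$ has covariances $v_{k,l}$. So the polynomials in the
conjecture agree on $(1,\infty)$, and are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $\delta$ is small. Take $d=2$, so that
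$\gL^{-1/2}=\delta+O(\delta^3)$. By \eqref{mk}, $v_{2,2}=2\gl\eps^{-5}$. Hence
$\hat S_2=X/\sqrt\Gamma$ lies on a lattice of span
$h:=\sqrt2\,\eps^4\gL^{-1/2}$.

Let $z=x/\sqrt\Gamma$ and $\theta=\Sigma^{-1}(0,x)$. In $\ell^2(\nu^0)$, the
function $k\mapsto\theta\cdot\eta(k)$ is orthogonal to $k\mapsto k$ and has norm
$|z|$. Its leading coefficient has the sign of $z$. It therefore equals
$z(k^2-\eps^{-2}k)/\sqrt{nv_{2,2}}$. Thus $\kappa(\theta)=\gamma z^3$, where by
\eqref{mk}
\[
\gamma=\frac{m_6-3\eps^{-2}m_5+3\eps^{-4}m_4-\eps^{-6}m_3}{n^{1/2}v_{2,2}^{3/2}}
=\sqrt2\,(1+10\gl+6\gl^2)\gL^{-1/2}.
\]
Write $Q=bz+\gamma(z^3-3z)/6$, with $b=O(\gL^{-1/2})$. Theorem~\ref{Tedge}
gives $\E\hat S_2=b+O(1/\gL)$ and $\Var\hat S_2=1+O(1/\gL)$. Passing to
$W:=(S_2-\E S_2)/\sqrt{\Var S_2}$ thus removes the term $bz$, and
\begin{equation}\label{edge2}
\sum_w\Bigl|\P(W=w)-h\phi(w)\Bigl(1+\frac\gamma6(w^3-3w)\Bigr)\Bigr|=O(1/\gL),
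\end{equation}
where $w$ runs over the lattice of $W$, which has span $h(1+O(1/\gL))$. By the
midpoint rule, the right and left limits of $\P(W\le\cdot)-\Phi$ at a lattice
point $w$ are
\[
\Bigl(\frac\gamma6(1-w^2)\pm\frac h2\Bigr)\phi(w)+O(1/\gL).
\]
Now $\Delta$ is the supremum of their absolute values, and both $\phi(w)$ and
$|1-w^2|\phi(w)$ are largest at $0$. Hence
$\Delta=(\gamma/6+h/2)/\sqrt{2\pi}+O(1/\gL)$, which is the result.
\end{proof}

We record for later use that \eqref{edge2} and the estimate of $\Var\hat S_2$
also give
\begin{equation}\label{subloc}
\Dloc=O(\gL^{-1/2}),\qquad \Var S_2=2n\gl\eps^{-5}\bigl(1+O(1/\gL)\bigr),
\end{equation}
where $\gL=n\gl\eps^3$.

\section{The giant component}\label{Sgiant}

In this section and the next, $\gl>1$ and $\delta$ is sufficiently small. Let
$\rho\in(0,1)$ solve $1-\rho=e^{-\gl\rho}$, and put
\[
\gl_*:=\gl(1-\rho),\quad \gs^2:=\frac{n\rho(1-\rho)}{(1-\gl_*)^2},\quad
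\gL:=n\rho^3(1-\rho),\quad \beta:=\frac1{n\rho^3}.
\]
Then $1-\gl_*=\psi(\gl\rho)\asymp\rho\asymp\min(\gl-1,1)$ and
$1-\rho\asymp e^{-\gl}$. Consequently,
\[
\delta\asymp\gL^{-1}+\rho\gL^{-1/2},\qquad
\gs\asymp\rho^{-2}\gL^{1/2}=n\rho(1-\rho)\gL^{-1/2}.
\]
In particular, $\gL$ is large, and $\beta$ and $1/\gs$ are $O(\delta)$.

For $1\le k\le n$ write $y:=k/n$, $z=z_k:=(k-\rho n)/\gs$ and
$F:=1-e^{-\gl y}$. Then
\begin{equation}\label{ENk}
\E N_k=\binom nk(1-q^k)^{k-1}h_kq^{k(n-k)}
=\frac{h_k}F\,\frac{s_ks_{n-k}}{s_n}\,e^{-nJ(y)},
\end{equation}
where
\[
J(y):=y\log\frac yF+(1-y)\log\frac{1-y}{1-F}.
\]
We begin with rough tail bounds.

\begin{lemma}\label{Ltail}
We have $\P(L<\rho n/6)\le e^{-cn\rho^3}$, and
$\E N_k\le C\gs^{-1}e^{-c|z_k|}$ for $k\ge\rho n/6$.
\end{lemma}

\begin{proof}
Suppose first that $\gl\le2$. Let $M_i$ be $e^{ti}$ times the number of the $n$
clocks that have not rung by time $i$; this is a martingale. If $L<\rho n/4$,
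then some component is completed at a step $i=xn$ with
$\rho/3\le x\le2\rho/3$. The function $\gl x+\log(1-x)$ vanishes at $0$ and
$\rho$ and has second derivative at most $-1$. So at this step
\[
M_i\ge n(1-x)e^{\gl x}\ge n(1+\rho^2/9).
\]
For $m=\lfloor2\rho n/3\rfloor$, the variable $n-M_m$ is a bounded positive
multiple of a centred binomial variable whose mean before centring is
$O(\rho n)$. Hence $\E e^{\theta(M_m-n)}\le e^{C\theta^2\rho n}$ for
$\theta\ge0$, and Doob's inequality gives $\P(L<\rho n/4)\le e^{-cn\rho^3}$.
The case $\gl>2$ follows by monotonicity, since $\rho>2/3$ when $\gl=2$.

Now let $y\ge\rho/6$. The function $F-y$ is concave, vanishes at $\rho$, and is
at least $c\rho^2$ at $\rho/6$. Hence $|F-y|\ge c\rho|y-\rho|$. Also
$|F-\rho|\le C|y-\rho|$. Relative entropy dominates squared Hellinger distance,
and so
\[
nJ(y)\ge\frac{n(F-y)^2}{2\min(y+F,\,2-y-F)}
\ge\frac{cn\rho^2(y-\rho)^2}{\rho(1-\rho)+|y-\rho|}\ge\frac{cz^2}{1+|z|}.
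\]
By \eqref{hlarge}, $h_k/F\le Cy$. So the factor before the exponential in
\eqref{ENk} is at most $C\sqrt{y/(n-k+1)}$. If $n-k\ge n(1-\rho)/2$, this is at
most $C(1+|z|)/\gs$. Otherwise $z^2\ge c\rho^2\gs^2\ge c\gs$, and it is at most
$C\le C'z^2/\gs$. The second assertion follows.
\end{proof}

Call $k$ \emph{central} if $|z_k|\le\gL^{1/20}$. Since $|z_k|\le Cn\rho^3$ for
$k<\rho n/6$, Lemma~\ref{Ltail} shows that for all fixed $r$ and $r'$,
\begin{equation}\label{noncentral}
\E\bigl((1+|z_L|)^r;\ L\text{ not central}\bigr)=O(\gL^{-r'}).
\end{equation}
For central $k$, each of the ratios
\begin{equation}\label{ratios}
\frac k{\rho n},\qquad\frac{n-k}{(1-\rho)n},\qquad\frac{1-(n-k)t}{1-\gl_*}
\end{equation}
is $1+O(|z|\gL^{-1/2})$. In particular $G(n-k,p)$ is subcritical. By
\eqref{jl} and Markov's inequality, it has a component of size at least $k$
with probability $O(\beta)$. Hence
\begin{equation}\label{LN}
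\P(L=k)=(1+O(\beta))\E N_k.
\end{equation}

We need the local distribution of $L$ on the scale of its square. Put
$\varsigma:=2\rho n\gs$.

\begin{lemma}\label{Lgiant}
There is a number $\gamma_1=O(\gL^{-1/2})$ such that, with
$u(k):=(k^2-\rho^2n^2)/\varsigma-\gamma_1$, for central $k$ and $u=u(k)$,
\begin{equation}\label{g1}
\P(L=k)=u'(k)\phi(u)\bigl(1+O(\delta(1+u^4))\bigr).
\end{equation}
Moreover, there is an absolute constant $\rho_0>0$ such that if
$\rho\le\rho_0$, then
\begin{equation}\label{g2}
\P(L=k)=u'(k)\phi(u)\bigl(1-\gamma_3u^3+\gamma_4u^4+O(\delta(1+u^2))\bigr),
\end{equation}
where $\gamma_3\asymp\rho\gL^{-1/2}$ and $\gamma_4\asymp\gL^{-1}$ do not depend
on $k$.
\end{lemma}

\begin{proof}
We have $u'(k)=y/(\rho\gs)$. By \eqref{hlarge},
$h_k/F=\psi(\gl y)(1+O(\gl^2\beta))$, and $\gl^2\beta=O(1/\gL)$. So
\eqref{ENk}, \eqref{LN} and Stirling's formula give
\begin{equation}\label{g3}
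\P(L=k)=\frac{u'(k)}{\sqrt{2\pi}}A(y)e^{-nJ(y)}\bigl(1+O(1/\gL)\bigr),
\end{equation}
where
\[
A(y):=\frac{\psi(\gl y)}{\psi(\gl\rho)}\Bigl(\frac\rho y\Bigr)^{3/2}
\Bigl(\frac{1-\rho}{1-y}\Bigr)^{1/2}.
\]
Note that $J(\rho)=J'(\rho)=0$ and $J''(\rho)=n/\gs^2$. Put
\[
\omega:=\frac{2\gs}{\rho n}\asymp(1-\rho)\gL^{-1/2},\qquad
v:=\frac{k^2-\rho^2n^2}\varsigma=z+\frac{\omega z^2}4.
\]

Suppose first that $\rho$ is small. Write $y=\rho r$ and $r^2=1+w$, so that
$w=\omega v$. We have $\gl=-\log(1-\rho)/\rho=1+\rho/2+\rho^2/3+\dotsb$ and
\[
J(y)=I(\gl)y-\frac{\gl-1}2y^2+\frac{4-\gl^2}{24}y^3+\frac{y^4}{12}+O(y^5).
\]
Thus $\rho^{-3}J$ is an analytic function of $(\rho,w)$ near $(0,0)$, with
\[
\rho^{-3}J=\frac{r-2r^2+r^3}8+\rho\,\frac{3r-4r^2-r^3+2r^4}{24}+O(\rho^2).
\]
The coefficients of $w^3$ in $r$ and $r^3$ are $1/16$ and $-1/16$, so they
cancel in the leading term. Those of $w^4$ are $-5/128$ and $3/128$. Hence the
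coefficients of $w^3$ and $w^4$ in $\rho^{-3}J$ are
\[
\frac\rho{96}+O(\rho^2)\qquad\text{and}\qquad-\frac1{512}+O(\rho).
\]
For $\rho\le\rho_0$, with $\rho_0$ small enough, it follows that
\[
nJ(y)=v^2/2+\gamma_3v^3-\gamma_4v^4+O(\gL^{-3/2}|v|^5),
\]
with $\gamma_3$ and $\gamma_4$ as stated. The function $\log A$ is also analytic
in $(\rho,w)$, and it vanishes at $w=0$. So
$\log A=\gamma_1v+O(v^2/\gL)$ for some $\gamma_1=O(\gL^{-1/2})$. Substituting
$v=u+\gamma_1$ and using $|u|\le2\gL^{1/20}$, we get
\[
\log A-nJ=-u^2/2-\gamma_3u^3+\gamma_4u^4+O\bigl((1+u^2)/\gL\bigr).
\]
Since $(\gamma_3|u|^3+\gamma_4u^4)^2=O(\delta^2\gL^{2/5})=O(\delta)$, this and
\eqref{g3} give \eqref{g2}, and hence \eqref{g1}.

If $\rho>\rho_0$, then $\delta\asymp\gL^{-1/2}$, and we take $\gamma_1=0$. In
the central range, $\log A=O(\delta|z|)$ and $J'''=O((1-\rho)^{-2})$. Hence
$nJ=z^2/2+O(\delta|z|^3)=v^2/2+O(\delta|v|^3)$, and \eqref{g1} follows from
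\eqref{g3}.
\end{proof}

\section{The supercritical case}\label{Ssuper}

We now add the contribution $S':=S_2-L^2$ of the other components. Let
\[
m_*:=\frac{n(1-\rho)}{1-\gl_*},\qquad \zeta:=\frac{S'-m_*}\varsigma,\qquad
W:=u(L)+\zeta.
\]
Thus $W$ is an increasing affine function of $\chi$.

\begin{lemma}\label{Lrest}
For central $k$, $\E(\zeta^2\mid L=k)\le C\beta^2(1+z_k^2)$. Moreover,
$\E\zeta^2=O(\gL^{-2})$.
\end{lemma}

\begin{proof}
Let $k$ be central and $T_k:=S_2(G(n-k,p))$. For any set $E$ we have
$\P(S'\in E,\,L=k)\le\E N_k\,\P(T_k\in E)$. Hence, by \eqref{LN},
\begin{equation}\label{dual}
\P(S'\in E\mid L=k)\le(1+O(\beta))\P(T_k\in E).
\end{equation}
The derivative of $m/(1-mt)$ with respect to $m$ is $(1-mt)^{-2}$. So
\eqref{jl} and \eqref{ratios} give $\Var T_k=O(\gs^2\rho^{-4})$ and
\begin{equation}\label{ETk}
\E T_k=m_*-\frac{\gs z}{(1-\gl_*)^2}\bigl(1+O(|z|\gL^{-1/2})\bigr)+O(\rho^{-4}).
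\end{equation}
Since $\rho^{-2}=O(\gs)$ and $\gs\rho^{-2}/\varsigma=\beta/2$, the first
assertion follows.

For the second it now suffices, by Lemma~\ref{Ltail}, \eqref{noncentral} and
the Cauchy--Schwarz inequality, to show that $\E\zeta^4=O(\gL^2)$. Note that
$m_*/\varsigma=O(\gL^{-1/2})$. If $\gl>2$, then
$S'/\varsigma\le n(n-L)/\varsigma\le C(\gL^{1/2}+|z_L|)$, which is enough.

Let $\gl\le2$ and $r\ge2$. By Lemma~\ref{Ltail}, components of size at least
$\rho n/6$ contribute $O((\rho n)^r)$ to $\E S_r$. By \eqref{bmin}, the others
contribute at most
\[
(\rho n)^{r-2}\,n\E\min(B_\gl,\rho n)=O\bigl((\rho n)^r\bigr).
\]
Hence $\E S_2^4=O((\rho n)^8)$ by \eqref{part}. This is enough, because
$(\rho n)^2/\varsigma\asymp\gL^{1/2}$.
\end{proof}

Let $V:=u(L+U'/2)$, where $U'$ is an independent uniform variable on $[-1,1]$,
and put $\xi:=W-V$. Let $\mathcal I$ be the interval of values that $V$ takes
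when $L$ is central. We have $|V-u(L)|\le C(1+|z_L|)/\gs$, and this difference
is $O(1/\gs)$ when $L$ is central. By Lemma~\ref{Lgiant}, the density $f$ of
$V$ satisfies, for $x\in\mathcal I$,
\begin{align}
f(x)&=\phi(x)\bigl(1+O(\delta(1+x^4))\bigr)\le2\phi(x),\label{f1}\\
f(x)&=\phi(x)\bigl(1-\gamma_3x^3+\gamma_4x^4+O(\delta(1+x^2))\bigr)
\quad\text{if }\rho\le\rho_0.\label{f2}
\end{align}
By \eqref{f1} and \eqref{noncentral},
\begin{equation}\label{f3}
\int_{-\infty}^\infty(1+x^2)|f(x)-\phi(x)|\,dx=O(\delta).
\end{equation}
By Lemma~\ref{Lrest},
\begin{equation}\label{xi}
\E\xi^2=O(\delta^2),\qquad
\E(\xi^2\mid V)\le C\delta^2(1+V^2)\quad\text{when }V\in\mathcal I.
\end{equation}
In particular,
\begin{equation}\label{EW}
\E W=O(\delta),\qquad\Var W=1+O(\delta),
\end{equation}
and so $\Var\chi=4\rho^2\gs^2(1+O(\delta))$.

\begin{theorem}\label{Tsuper}
If $np>1$ and $\delta$ is sufficiently small, then $\Delta\asymp\delta$.
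\end{theorem}

\begin{proof}
By \eqref{noncentral}, \eqref{f1}, \eqref{xi} and Chebyshev's inequality, for
every $x$,
\begin{align*}
|\P(W\le x)-\P(V\le x)|&\le\P(|\xi|\ge|V-x|)\\
&\le O(\delta)+2\int\min\Bigl(1,\frac{C\delta^2(1+s^2)}{(s-x)^2}\Bigr)\phi(s)\,ds.
\end{align*}
This is $O(\delta)$, since $(1+s^2)\phi(s)$ is bounded. With \eqref{f3} and
\eqref{EW} we get $\Delta=O(\delta)$.

For the lower bound, let $W^*$ be normal with the same mean and variance as
$W$. Suppose first that $\rho>\rho_0$. Lemmas \ref{Lgiant} and \ref{Lrest}, with
$k=\lfloor\rho n\rfloor$, show that $W$ lies in some interval of length
$O(1/n)$ with probability at least $c/\gs$. For $W^*$ this probability is
$O(1/n)$. Since now $\delta\asymp1/\gs\ge cn^{-1/2}$, we get
$\Delta\ge c\delta$.

Suppose then that $\rho\le\rho_0$. The error in \eqref{f2} is of the same order
as the correction terms, but has lower degree in $x$, and we exploit this by
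testing on a long interval. Fix a smooth function $H$, supported on $[-1,1]$,
for which $\int x^jH(x)\,dx$ equals $0,0,0,-1,1$ for $j=0,\dots,4$. For a
constant $K\ge1$ put
\[
G(x):=\frac{H(x/K)}{K\phi(x)}.
\]
Then $|G|\phi\le C/K$ and $|G'|\phi\le C$, with $C$ independent of $K$. If
$\delta$ is small enough, then $[-K,K]\subset\mathcal I$, and \eqref{f2} gives
\[
\E G(V)=K^3\gamma_3+K^4\gamma_4+O(K^2\delta).
\]
By Taylor's formula, \eqref{f1} and \eqref{xi},
\[
|\E G(W)-\E G(V)|\le\E|G'(V)\xi|+\|G''\|_\infty\E\xi^2
\le CK^2\delta+O_K(\delta^2).
\]
By \eqref{EW}, the density of $W^*$ divided by $\phi$ is, on $[-K,K]$, a
quadratic polynomial plus $O_K(\delta^2)$. Hence $\E G(W^*)=O_K(\delta^2)$.
Since $\gamma_3+\gamma_4\asymp\delta$, we conclude that
\[
\|G'\|_1\,\Delta\ge\E G(W)-\E G(W^*)\ge(cK^3-CK^2)\delta-O_K(\delta^2).
\]
Choose first $K$ large and then $\delta$ small.
\end{proof}

\section{The critical case and the two extremes}\label{Scrit}

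\begin{lemma}\label{Lcrit}
Along a sequence of pairs $(n,p)$ with $\delta$ bounded away from $0$, no affine
normalization of $\chi$ converges in distribution to $N(0,1)$.
\end{lemma}

\begin{proof}
Suppose that one does. Then the largest atom of $\chi$ tends to $0$, and in
particular $n\to\infty$. After passing to a subsequence, either $n^2p=O(1)$, or
$ne^{-np}=O(1)$, or $n^{1/3}(np-1)$ has a finite limit.

In the first case the graph is empty with probability bounded away from $0$. In
the second it is connected with probability bounded away from $0$, by
\cite{ER}. Both contradict the statement about atoms. In the third case,
$n^{-1/3}\chi$ converges in distribution to a positive non-degenerate random
variable, by the theorem of Aldous \cite{Aldous}; see \cite[Appendix B]{JL}. By
the convergence of types theorem this variable would have to be normal, which
is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C1}]
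By Theorems \ref{T2} and \ref{Tsuper}, there is a constant $\delta_0>0$ such
that $\Delta\asymp\delta$ when $\delta\le\delta_0$. By Lemma~\ref{Lcrit},
$\Delta$ is bounded away from $0$ when $\delta>\delta_0$. This proves the
theorem. The three conditions of the corollary say that $\delta\to0$, so the
corollary follows from the theorem and Lemma~\ref{Lcrit}.
\end{proof}

\section{Local normality}\label{Slocal}

\begin{proof}[Proof of Theorem \ref{T3}]
The density of $S_2+U$ is constant on intervals of length $2$. Comparing it with
a normal density gives $\Dloc\ge c\min(1,(\Var S_2)^{-1/2})$. On the other hand,
$\Delta\le\Dloc+(\Var S_2)^{-1/2}$. Hence $\Delta\le C\Dloc$ for all $n$ and $p$.
Together with Theorem~\ref{T1} and \eqref{subloc}, this proves the assertions
for $np<1$. It also shows that $\Dloc\to0$ always requires $\delta\to0$.

By considering subsequences, we may therefore assume that $np>1$ and
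$\delta\to0$. We use the notation of Sections \ref{Sgiant}--\ref{Ssuper}. The
typical values of $u(L)$ are about $1/\gs$ apart, while $\zeta$ has fluctuations
of order at most $\beta$. Since
\[
\gs\beta\asymp\Bigl(\frac{1-\rho}{n\rho^7}\Bigr)^{1/2},
\]
we have to show that $\Dloc\to0$ if and only if $\gs\beta\to\infty$.

Suppose for the moment that $\rho\to0$, and define positive numbers
$\beta_1,\beta_2\asymp\beta$ by
\[
\beta_1:=\frac\gs{\varsigma(1-\gl_*)^2},\qquad
\beta_2^2:=\frac{2n(1-\rho)\gl_*}{\varsigma^2(1-\gl_*)^5}.
\]
By \eqref{dual}, the law of $S'$ given $L=k$ is within $O(\beta)$ of that of
$T_k$ in total variation. Apply \eqref{subloc} to $G(n-k,p)$, and use
\eqref{ratios}, \eqref{ETk} and $\rho^{-4}/\varsigma=o(\beta)$. We find that,
uniformly for $z_k$ in any bounded set,
\begin{equation}\label{cond}
d_{\mathrm{TV}}\Bigl(\bigl(\zeta+U/\varsigma\mid L=k\bigr),\
N\bigl(-\beta_1u(k),\beta_2^2\bigr)\Bigr)\to0.
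\end{equation}

If $\gs\beta\to\infty$, then $\rho\to0$, and $(V-u(L))/\beta_2\to0$ in
probability. By \eqref{cond} and the tightness of $z_L$, the variable
$W+U/\varsigma$ is then within $o(1)$ in total variation of
$(1-\beta_1)V+\beta_2Z$, where $Z$ is an independent standard normal variable.
By \eqref{f3}, the latter tends to $N(0,1)$ in total variation. In view of
\eqref{EW}, $\Dloc\to0$.

Otherwise, pass to a subsequence along which $\gs\beta$ has a finite limit. If
the limit is $0$, then $\gs\zeta\to0$ in probability by Lemma~\ref{Lrest}. If it
is positive, then $\rho\to0$, we may assume that $\gs\beta_1$ and $\gs\beta_2$
converge, and \eqref{cond} applies. In both cases $\gs\zeta$ tends in
distribution to $N(0,b^2)$ for some $b\in[0,\infty)$. Since $L/(\rho n)\to1$ in
probability,
\[
\sqrt{|S_2+U-m_*|}=\sqrt{|L^2+\varsigma\zeta+U|}=L+\gs\zeta+o_{\mathrm p}(1).
\]
As $L$ is an integer, it follows that
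\[
\E\cos\bigl(2\pi\sqrt{|S_2+U-m_*|}\bigr)\to e^{-2\pi^2b^2}>0.
\]
Now let $S^*$ have the law $N(\E S_2,\Var S_2)$. By \eqref{EW} and Scheff\'e's
lemma, $(\sqrt{|S^*-m_*|}-\rho n)/\gs$ tends to $N(0,1)$ in total variation.
Since $\gs\to\infty$, we get $\E\cos(2\pi\sqrt{|S^*-m_*|})\to0$. Hence $\Dloc$
does not tend to $0$.
\end{proof}

\end{document}
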